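# Contextual and sequential scenarios encode classical non-causality, and Bell tests detect it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leitherer et al. identified the measurements of composite Bell scenarios with process functions, the deterministic classical processes that avoid paradoxes without needing a causal order. Sainz then found that this identification can fail when local measurements share outcomes. We show that it extends well beyond Bell scenarios once the agents of the process are taken to be the observables. It then holds for parties with arbitrary compatibility relations and any number of measurement rounds. We also determine which compatibility relations admit a non-causal measurement: the Lugano process is the only obstruction to causality. Finally, we answer the question of Leitherer et al. whether some theory distinguishes the maximal from the disjunctive Foulis–Randall product. The theory that forbids Bell violations between groups of parties does so, and four parties are necessary and sufficient. There are even correlations that remain Bell local under all causal wirings, from which the Lugano process extracts a perfect Popescu–Rohrlich box.

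## I. Introduction

The Acín–Fritz–Leverrier–Sainz (AFLS) formalism [1] describes an experiment by a hypergraph, with outcomes as vertices and measurements as hyperedges. Independent experiments are combined by Foulis–Randall (FR) products. The *maximal* product contains the measurements in which the parties act one after another. The *disjunctive* product of Sainz and Wolfe [2] contains further ones, which admit no such ordering.

Building on observations of Eftaxias, Weilenmann and Colbeck [3], Leitherer et al. [4] explained these additional measurements. For single-round Bell scenarios, the hyperedges of the disjunctive product are exactly the *process functions* [5, 6]. Those outside the maximal product are the non-causal ones, such as the Lugano process.

Two problems remain. The first is scope. A Bell party has no compatible measurements, no shared outcomes and no second round. Sainz [7] showed that this matters: if two local measurements share an outcome, a disjunctive hyperedge can define a logically inconsistent function between the parties. She also disproved the conjecture of Ref. [2] that disjunctive products of complete scenarios are complete, and gave a sufficient condition for its conclusion.

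The second is whether the additional measurements have observable consequences. Classical, quantum, almost-quantum and no-signaling correlations are the same for the maximal and the disjunctive product [1, 2]. Ref. [4] ends by asking whether any theory tells the two apart.

## II. Results

We work with *measurement scenarios* (Section III), in which observables have arbitrary compatibility relations and may become available only after specified outcomes. They include Bell scenarios, multi-round scenarios, and all the contextuality scenarios of Abramsky and Brandenburger [8].

Our main result is that the hyperedges of any disjunctive product of measurement scenarios are exactly the event lists of process functions on the observables (Section IV, Theorem 1). Section V contains three further results.

First, the theorem yields a multi-round version of the correspondence of Ref. [4], which is its single-round case (Corollary 1). It also gives consistent processes for the qubit–qutrit example of Ref. [7] and for the domino basis.

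Second, we classify the compatibility structures that admit a non-causal hyperedge, by a condition on three observables (Theorem 2). In contrast to Bell scenarios, two parties can suffice (Corollary 2).

Third, we give a theory for which the maximal and disjunctive products are observationally inequivalent (Theorem 3, Corollary 3). Non-causal measurements were known to help in distilling nonlocality [3]. We show that they can produce *every* bipartite no-signaling box from correlations in which causal wirings find no Bell violation at all.

## III. Measurement scenarios in the AFLS framework

A *contextuality scenario* is a hypergraph $H=(V,E)$ whose hyperedges cover $V$. A *probabilistic model* is a map $p:V\to[0,1]$ that sums to one on each hyperedge.

Our hypergraphs are built from observables. A *partial assignment* $h$ gives outcomes to a set $\operatorname{dom}h$ of observables, and $g\subseteq h$ means that $h$ extends $g$. Two partial assignments *conflict* if they give different outcomes to some observable.

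**Definition 1 (Measurement scenario).** A measurement scenario $S$ consists of:

1. a finite ordered set $M$ of observables, where $z\in M$ has outcomes $[d_z]=\{0,\dots,d_z-1\}$ with $d_z\ge2$;
2. a family of subsets of $M$, called *contexts*, that contains the singletons and is closed under taking subsets;
3. for each $z$, a *prerequisite* $\pi_z$, which is a partial assignment of observables preceding $z$.

The scenario is *marginal* if all prerequisites are empty.

The order on $M$ serves only to exclude circular prerequisites. Marginal scenarios are those of Ref. [8]. Prerequisites are a special case of the enabling relations of Abramsky, Barbosa and Searle [9].

**Definition 2 (Events and protocols).** A *history* is a partial assignment $h$ such that $\operatorname{dom}h$ is a context and $\pi_z\subseteq h$ for all $z\in\operatorname{dom}h$. An observable $z\notin\operatorname{dom}h$ is *available* at $h$ if $\operatorname{dom}h\cup\{z\}$ is a context and $\pi_z\subseteq h$. An *event* is a history at which nothing is available.

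A *protocol from $h$* is a decision tree that starts at $h$ and measures available observables until it reaches an event. The hypergraph $H[S]$ has the events as vertices. Its hyperedges are the sets of leaves of protocols from the empty history.

For marginal scenarios this is the construction of Ref. [1]. If $g\subseteq h$ are histories, a protocol can lead from $g$ to $h$ by measuring the missing observables in order. In particular, every event lies in a hyperedge.

We use three examples.

- **Bell party.** Take $m$ observables with $d$ outcomes, no two compatible, and no prerequisites. Then $H[S]$ is the scenario $B_{1,m,d}$ of $m$ disjoint hyperedges.
- **Multi-round party.** Take one observable $(\tau,x)$ for each transcript $\tau$ of the earlier rounds and each next setting $x$, with prerequisite $\tau$. Contexts contain at most one observable per round. The events are the complete transcripts.
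- **Shared outcome.** Take binary observables $z,z',z''$, with maximal contexts $\{z,z'\}$ and $\{z,z''\}$, where $z'$ and $z''$ have prerequisite $z=0$. Then $H[S]$ consists of two three-outcome measurements sharing the outcome $z=1$.

The *joint scenario* $S$ of parties $S_1,\dots,S_n$ has all their observables and prerequisites. Its contexts are the unions of one context per party. Its set of events is $V=V_1\times\dots\times V_n$, where $V_k$ is the vertex set of $H[S_k]$.

## IV. The disjunctive Foulis–Randall product generates the process functions on observables

### A. Process functions

Let agent $j$ have input set $\mathcal X_j$ and output set $\mathcal A_j$. A map $w:\prod_j\mathcal A_j\to\prod_j\mathcal X_j$ is a *process function* if, for all local operations $f_j:\mathcal X_j\to\mathcal A_j$, exactly one string $\mathbf a$ satisfies $a_j=f_j(w_j(\mathbf a))$ for all $j$ [6]. Equivalently [10],

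$$
\mathbf a\ne\mathbf a'\ \Longrightarrow\ \exists j:\quad a_j\ne a'_j\ \text{ and }\ w_j(\mathbf a)=w_j(\mathbf a').\tag{1}
$$

The Lugano process [5] acts on three bits:

$$
w_1=a_3(1-a_2),\qquad w_2=a_1(1-a_3),\qquad w_3=a_2(1-a_1).\tag{2}
$$

**Definition 3 (Process function on observables).** Assign to each observable $z$ an agent with output set $[d_z]$ and two inputs, *called* and *idle*. For a process function $w$ on these agents, identify $w(\mathbf a)$ with the set of called agents.

The *record* of $\mathbf a$ is its restriction to $w(\mathbf a)$. A *run* is a string $\mathbf a$ in which every idle agent outputs $0$. The *event list* $e_w$ is the set of records of runs. We call $w$ *oblivious* if it ignores idle agents, that is, if $w(\mathbf a')=w(\mathbf a)$ whenever $\mathbf a'$ extends the record of $\mathbf a$.

Thus $w$ decides which observables are measured. It must be consistent under all local operations of the agents, as usual.

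### B. The disjunctive Foulis–Randall product

Two distinct vertices of a hypergraph are *orthogonal* if some hyperedge contains both. Two composite events are *exclusive* if their components are orthogonal for some party.

The *normalization equations* state that $p$ sums to one on each product $e_1\times\dots\times e_n$ of local hyperedges. The *no-signaling equations* are

$$
\sum_{v_k\in e_k}p(v_1,\dots,v_n)=\sum_{v_k\in e'_k}p(v_1,\dots,v_n),\tag{3}
$$

for each party $k$, each pair of its hyperedges, and fixed events of the other parties. A *no-signaling model* is a non-negative solution of both systems.

**Definition 4 (Disjunctive FR product [2]).** A set $e\subseteq V$ is a hyperedge of the disjunctive product if its events are pairwise exclusive and the equation $\sum_{v\in e}p(v)=1$ is a linear combination of normalization and no-signaling equations.

### C. Equivalence of hyperedges and process functions

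Let $\Lambda=\prod_z[d_z]$ be the set of global assignments, and let $\chi_h:\Lambda\to\{0,1\}$ indicate those that extend $h$. Define the linear map

$$
\Phi:\mathbb R^V\to\mathbb R^\Lambda,\qquad \Phi(c)=\sum_{v\in V}c_v\chi_v .
$$

Write $\mathbf 1_e\in\mathbb R^V$ for the indicator of $e\subseteq V$. Part (b) of the next lemma says that deterministic models satisfy no linear relations beyond those imposed by the hyperedges. This is known for Bell scenarios [11] and marginal scenarios [8]. Our proof also covers prerequisites.

**Lemma 1.** For every measurement scenario $S$:

(a) two events are orthogonal in $H[S]$ if and only if they conflict;

(b) $\ker\Phi$ is the span $R$ of the vectors $\mathbf 1_e-\mathbf 1_{e'}$, where $e,e'$ are hyperedges of $H[S]$.

*Proof.* (a) Two leaves of a protocol conflict at the observable where their branches separate. Conversely, let $u$ and $v$ conflict at $z$. Their common part $u\cap v$ is a history. Both events contain $\pi_z$, so $z$ is available at $u\cap v$. A protocol can therefore reach $u\cap v$, measure $z$, and continue to $u$ on one branch and to $v$ on another.

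(b) Every $\lambda\supseteq h$ extends exactly one leaf of a protocol from $h$. Hence $\Phi$ maps the indicator of these leaves to $\chi_h$. Taking $h=\emptyset$ gives $R\subseteq\ker\Phi$.

Let $[h]\in\mathbb R^V/R$ be the class of this indicator. It does not depend on the protocol from $h$. Indeed, inserting two such protocols into the same protocol through $h$ gives two hyperedges that differ only below $h$. Consequently, if $z$ is available at $h$,

$$
[h]=\sum_{o\in[d_z]}[\,h\cup\{z=o\}\,].\tag{4}
$$

Call $z\in\operatorname{dom}h$ *terminal* if it occurs in no prerequisite of an observable of $h$. Call $h$ *reduced* if no terminal observable has outcome $0$.

Suppose a terminal $z$ has outcome $0$ in $h$. Deleting it leaves a history at which $z$ is available. Eq. (4) then expresses $[h]$ through histories with fewer zeros. By induction, the classes of reduced histories span $\mathbb R^V/R$.

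It remains to show that the functions $\chi_g$, for reduced $g$, are linearly independent. Let $\lambda_h$ extend a history $h$ by zeros. We claim that a reduced $g\subseteq\lambda_h$ satisfies $g\subseteq h$. The terminal observables of $g$ have nonzero outcomes, so they lie in $\operatorname{dom}h$. Every other observable of $g$ occurs in the prerequisite of a later one. Since $h$ contains the prerequisites of its observables, downward induction along the order proves the claim.

Now suppose $\sum_gc_g\chi_g=0$ with some nonzero coefficient. Choose an inclusion-minimal $h$ with $c_h\ne0$. Evaluating at $\lambda_h$ gives $c_h=0$, a contradiction. Hence $\Phi$ is injective on $\mathbb R^V/R$. ∎

**Theorem 1.** Let $S_1,\dots,S_n$ be measurement scenarios. For a set $e\subseteq V$ of composite events, the following are equivalent:

(i) $e$ is a hyperedge of the disjunctive FR product of $H[S_1],\dots,H[S_n]$;

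(ii) $\sum_{v\in e}p(v)=1$ for every no-signaling model $p$;

(iii) every global assignment extends exactly one event of $e$;

(iv) $e$ is the event list of a process function on the observables.

Each such $e$ is the event list of exactly one oblivious process function. The hyperedges thus correspond one-to-one to the oblivious process functions whose records are events.

*Proof.* (i)⇒(ii) holds by Definition 4.

(ii)⇒(iii). For fixed $\lambda$, the map $v\mapsto\chi_v(\lambda)$ is a product of local probabilistic models. It is therefore a no-signaling model, and (ii) applies.

(iii)⇒(i). Events that do not conflict have a common global extension. Hence the events of $e$ conflict pairwise, and they are exclusive by Lemma 1(a).

Fix a product $e^0$ of local hyperedges. It also satisfies (iii), so $\mathbf 1_e-\mathbf 1_{e^0}$ lies in

$$
\ker(\Phi_1\otimes\dots\otimes\Phi_n)=\sum_k\mathbb R^{V_1}\otimes\dots\otimes\ker\Phi_k\otimes\dots\otimes\mathbb R^{V_n}.
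$$

By Lemma 1(b), this space is spanned by the coefficient vectors of Eqs. (3). The normalization of $e$ is therefore that of $e^0$ plus a combination of no-signaling equations.

(iii)⇒(iv). Set $w(\mathbf a)=\operatorname{dom}v$, where $v$ is the event of $e$ that $\mathbf a$ extends. Then $w$ is oblivious and $e_w=e$. Given local operations $f_z$, define $\lambda_z=f_z(\text{called})$. The record of any fixed point is extended by $\lambda$, so it is the unique $v\in e$ with $v\subseteq\lambda$. The fixed point must then be $v$ completed by the values $f_z(\text{idle})$. This string is indeed a fixed point, so $w$ is a process function.

(iv)⇒(iii). Given $\lambda$, choose $f_z(\text{called})=\lambda_z$ and $f_z(\text{idle})=0$. The fixed points are the runs whose record is extended by $\lambda$, and there is exactly one.

For uniqueness, let $w$ be oblivious with $e_w=e$. Any $\mathbf a$ extends some $v\in e$, which is the record of a run. Obliviousness forces $w(\mathbf a)=\operatorname{dom}v$. ∎

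The equivalence (i)⇔(ii) says that these products have no virtual hyperedges; compare the sufficient condition of Ref. [7]. Condition (iii) says that $e$ is a *subcube partition*, a notion from query complexity [12, 13]. Process functions have been compared with decision trees in Ref. [14].

We call a hyperedge *causal* if it is the set of leaves of a protocol of the joint scenario. This is the usual recursive notion for the oblivious process: an agent with constant input is either never called and can be dropped, or always called and can act first. For Bell scenarios, the causal hyperedges are those of the maximal product.

## V. Applications

### A. Multi-round processes and ambiguous bases

A *multi-round process function* maps the outputs of all rounds of all parties to all their inputs, and has exactly one fixed point for every choice of deterministic local strategies with memory. It is the deterministic classical analogue of a multi-round process matrix [15].

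**Corollary 1.** For multi-round parties with a fixed output set in each round, the hyperedges of the disjunctive product are exactly the graphs of multi-round process functions.

*Proof.* Global assignments describe the deterministic local strategies with memory. Applying (iii) to strategies with constant outputs shows that each output string occurs in exactly one event of $e$. So $e$ is the graph of a function from outputs to inputs. For such a graph, (iii) is the unique fixed-point condition. ∎

With one round per party, this is Theorem 4 of Ref. [4].

The qubit–qutrit example in Appendix D of Ref. [7] composes a Bell party with our shared-outcome party. Its hyperedge defines an inconsistent function when each party is a single agent. By Theorem 1, it is the event list of a consistent process on the observables.

The domino basis [16] is likewise an *ambiguous* basis in the sense of Ref. [17], because its local measurements share outcomes. It consists of the two-qutrit states

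$$
|1\rangle|1\rangle,\quad |0\rangle|0\pm1\rangle,\quad |2\rangle|1\pm2\rangle,\quad |1\pm2\rangle|0\rangle,\quad |0\pm1\rangle|2\rangle .
$$

Give each qutrit the observables $z_0=|0\rangle\langle0|$ and $z_2=|2\rangle\langle2|$. Add $z_{01}$, which distinguishes $|0\pm1\rangle$ and has prerequisite $z_2=0$. Add $z_{12}$, which distinguishes $|1\pm2\rangle$ and has prerequisite $z_0=0$. The maximal contexts are $\{z_{01},z_2\}$, $\{z_2,z_0\}$ and $\{z_0,z_{12}\}$.

The nine states are events of the joint scenario. Adjoin the seven events in which both parties measure $\{z_0,z_2\}$ and at least one finds $z_0=z_2=1$. These have probability zero on every two-qutrit state. Since the dominoes tile the $3\times3$ board, the sixteen events satisfy (iii). The domino measurement is thus given by a process function on eight agents. It is non-causal, because no observable occurs in all its events.

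### B. The Lugano process is the only obstruction to causality

In a marginal scenario, the events are the assignments on maximal contexts.

**Definition 5 (Lugano triple).** A Lugano triple is a three-element context $T=\{z_1,z_2,z_3\}$ for which there are maximal contexts $C_1,C_2,C_3$ with $C_i\cap T=T\setminus\{z_i\}$.

**Theorem 2.** A disjunctive product of marginal scenarios has a non-causal hyperedge if and only if the joint scenario has a Lugano triple.

*Proof.* (⇐) The three cases in which Eq. (2) returns a $1$ are

$$
g_1=\{z_2=0,\,z_3=1\},\quad g_2=\{z_3=0,\,z_1=1\},\quad g_3=\{z_1=0,\,z_2=1\}.
$$

They conflict pairwise. Choose a maximal context $C_0\supseteq T$. Let $e$ consist of the events on $C_i$ extending $g_i$, for $i=1,2,3$, and the events on $C_0$ extending none of the $g_i$. This set satisfies (iii).

Suppose a protocol has leaves $e$. Follow any branch until it first measures an observable of $T$, say $z_i$, at a history $h$. Choose $\lambda\supseteq h\cup g_i$. The leaf extended by $\lambda$ assigns an outcome to $z_i$. But the event of $e$ extended by $\lambda$ has domain $C_i$, which omits $z_i$. This is a contradiction.

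(⇒) Assume there is no Lugano triple. Let $e$ be a set of events extending a history $h$, such that every $\lambda\supseteq h$ extends exactly one of them. We show by downward induction on $|\operatorname{dom}h|$ that $e$ is the set of leaves of a protocol from $h$. The case $h=\emptyset$ then proves the claim.

If $|e|=1$, then $e=\{h\}$, since each observable has at least two outcomes. Otherwise put $D(v)=\operatorname{dom}v\setminus\operatorname{dom}h$. These sets intersect pairwise, because the events conflict. If some $z$ lies in all of them, we measure $z$ and apply the induction hypothesis to each outcome.

Suppose no such $z$ exists. Take a minimal family $v_1,\dots,v_r\in e$ with $\bigcap_iD(v_i)=\emptyset$. Then $r\ge3$. Put $C_i=\operatorname{dom}v_i$.

*Case $r\ge4$.* For $i=1,2,3$, minimality provides $z_i\in\bigcap_{j\ne i}D(v_j)$, and necessarily $z_i\notin C_i$. All three observables lie in the context $C_4$, so they form a Lugano triple.

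*Case $r=3$.* Let $K_i$ be the set of observables at which the two events other than $v_i$ conflict. It is nonempty and disjoint from $C_i$. In particular, the $K_i$ are pairwise disjoint.

Choose $\lambda$ to follow $v_3$ on $K_1$, $v_1$ on $K_2$, and $v_2$ on $K_3$. Elsewhere the three events do not conflict, and we let $\lambda$ agree with all of them. Then $\lambda\supseteq h$, and $\lambda$ disagrees with $v_1,v_2,v_3$ exactly on $K_3,K_1,K_2$, respectively.

The event $u\in e$ extended by $\lambda$ therefore differs from each $v_i$, and so conflicts with each. Hence $\operatorname{dom}u$ contains some $z_i\in K_i$ for every $i$. These three observables form a Lugano triple.

Both cases contradict the assumption. ∎

Call a party *non-trivial* if it has at least two maximal contexts. Call it *crossed* if it has two compatible observables, each of which lies in a maximal context that omits the other.

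**Corollary 2.** A disjunctive product of marginal scenarios has a non-causal hyperedge exactly when at least one of the following holds:

1. some party has a Lugano triple;
2. one party is crossed and another is non-trivial;
3. three parties are non-trivial.

*Proof.* The joint maximal contexts are all unions of local ones, so Definition 5 can be checked party by party. A party can supply exactly one observable of a triple if and only if it is non-trivial. It can supply exactly two if and only if it is crossed. The three cases are the splittings $3$, $2+1$ and $1+1+1$. ∎

Only the third case occurs for Bell scenarios. The five-cycle and the Peres–Mermin square have no Lugano triple, since their maximal contexts share at most one observable. Both are crossed, however. Each therefore acquires non-causal hyperedges when composed with a single two-setting Bell party.

Suppose, as for projective quantum measurements, that the contexts are the cliques of a graph. By maximality, each $C_i$ contains an observable $y_i$ incompatible with $z_i$. A Lugano triple is then a triangle $z_1z_2z_3$ with three further vertices such that $y_i$ is adjacent to $z_j$ exactly when $i\ne j$. The graphs without this configuration are known as hereditary clique-Helly graphs [18].

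### C. The maximal and disjunctive products are observationally inequivalent

We return to Bell scenarios. Split the parties into two nonempty groups, and fix a product rule $*\in\{\max,\mathrm{disj}\}$. Let each group use the hyperedges of its own $*$-product as settings and their events as outcomes. A no-signaling model then defines a bipartite box.

**Definition 6.** $\mathcal L^*$ is the set of no-signaling models for which this bipartite box is Bell local for every split.

This theory forbids Bell violations between groups. It contains all classical models, and $\mathcal L^{\mathrm{disj}}\subseteq\mathcal L^{\max}$. Locality under wirings within groups was studied in Ref. [19], and the simulators below are adaptive versions of its time-ordered models.

The isotropic box with CHSH value $\beta\in[0,4]$ is

$$
Q_\beta(a,b|x,y)=\tfrac14\left[1+\tfrac\beta4(-1)^{a+b+xy}\right].
$$

It is local for $\beta\le2$ and quantum for $\beta\le2\sqrt2$. The Popescu–Rohrlich (PR) box is $Q_4$.

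**Theorem 3.** Let $Q$ be a bipartite no-signaling box, and assume one of the following:

(a) $Q=Q_\beta$ with $2<\beta\le3$, and $(n_A,n_B)=(1,3)$;

(b) $Q$ has two settings per side, and $(n_A,n_B)=(3,3)$;

(c) $Q$ has $m\ge2$ settings on Bob's side, and $(n_A,n_B)=(1,\,m(2m-1))$.

Then there is a no-signaling model $P$ of $n_A+n_B$ parties with these properties:

1. $P\in\mathcal L^{\max}$, and every split stays Bell local when the groups causally wire together any number of copies of $P$.
2. The first $n_A$ and the last $n_B$ parties reproduce $Q$ exactly by applying process functions and coarse-graining the outcomes.
3. $P$ is quantum if $Q$ is.

The idea is to hide an outcome of $Q$ behind several boxes that must all receive the right setting. A process function always supplies these settings. A causal protocol must guess the first one, and so behaves like an inefficient detector.

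**The lock.** Label the outcomes of $Q$ by $\mathbb Z_d$. A *key* is an $n$-agent process function $w$ together with a distribution $\mu$ on its output strings $\mathbf c$. Its *guessing probability* is

$$
\eta=\max_{j,t}\ \mu\big(w_j(\mathbf c)=t\big),
$$

and we assume $\eta<1$.

To *lock* Bob's side, replace it by a laboratory of $n$ boxes, each a party of the new Bell scenario. They share a string $\mathbf c\sim\mu$ and independent uniform pads $r_{j,y}\in\mathbb Z_d$, for $j\ge2$ and each setting $y$ of $Q$. Box $j$ receives a setting $(t_j,y_j)$ and outputs $(c_j,s_j)$.

Box 1 holds Bob's half of $Q$, feeds it $y_1$ and obtains $b$. If $t_j\ne w_j(\mathbf c)$, then $s_j$ is a fresh uniform value. Otherwise,

$$
s_1=b-\sum_{l\ge2}r_{l,y_1},\qquad s_j=r_{j,y_j}\quad(j\ge2).
$$

Call the laboratory *open* if $\mathbf t=w(\mathbf c)$ and $y_1=\dots=y_n$, and *closed* otherwise. The values $s_2,\dots,s_n$ are always independent and uniform. In a closed laboratory, $s_1$ is either fresh or masked by a pad that no box reveals. Hence, given $\mathbf c$ and the settings:

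> (★) An open laboratory outputs a uniform $\mathbf s$ subject to $\sum_js_j=b$. A closed laboratory outputs a uniform $\mathbf s$, independent of the other side.

Alice's side is either locked independently in the same way, or left as a single box, in which case we set $\eta_A=1$.

Write $Q^{\eta_A,\eta_B}$ for $Q$ with lossy detectors. Each side independently keeps its outcome with the indicated probability and otherwise outputs $\varnothing$.

**Lemma 2.** Let $P$ be obtained by locking $Q$ with guessing probabilities $\eta_A,\eta_B$. If $Q^{\eta_A,\eta_B}$ is Bell local, then $P$ has properties 1–3 of Theorem 3.

*Proof.* The model $P$ arises from $Q$ by local operations and shared randomness. It is therefore no-signaling, and it has property 3.

*Property 2.* For each $y$, consider the map $(\mathbf c,\mathbf s)\mapsto\big((w_j(\mathbf c),y)\big)_j$. It satisfies Eq. (1). For strings with different $\mathbf c$ this follows from Eq. (1) for $w$, and for strings with equal $\mathbf c$ all inputs agree. So it is a process function. The laboratory is open in each of its events. By (★), reporting $\sum_js_j$ reproduces $Q$.

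*Property 1, for the split between the laboratories.* We build two simulators that share only the hidden variable of a local model of $Q^{\eta_A,\eta_B}$. Each answers queries one at a time, in any order. An unlocked Alice uses the local model directly. A locked side, say Bob's, proceeds as follows.

Let the first query go to box $j$ with setting $(t,y)$, and put $q=\mu(w_j(\mathbf c)=t)\le\eta_B$.

1. Feed $y$ to the local model. If it returns an outcome $b\ne\varnothing$, keep it with probability $q/\eta_B$.
2. If an outcome was kept, draw $\mathbf c$ from $\mu$ conditioned on $w_j(\mathbf c)=t$. Otherwise condition on $w_j(\mathbf c)\ne t$.
3. Answer each queried box $l$ with $c_l$ and a fresh uniform $s_l$. The only exception is when the last query leaves the laboratory open. Then choose the last $s_l$ so that $\sum_ls_l=b$.

Step 3 is possible because an open laboratory has $w_j(\mathbf c)=t$, so $b$ was kept.

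Fix the order and settings of all queries. An outcome is kept with probability $q$, independently of the outcomes of $Q$ and of the other side. Step 2 therefore produces $\mathbf c\sim\mu$ with the same independence. In an open laboratory, the setting fed to $Q$ is the common label $y$. In a closed one, the outcome of $Q$ is unused, and its setting is irrelevant because $Q$ is no-signaling. By (★), the answers are distributed according to $P$.

Each answer depends only on the queries made so far. The probability that an adaptive protocol reaches a given leaf is thus the probability of that leaf's answers under its fixed query sequence. So the simulators give one local model for all pairs of protocols. Independent simulators, one pair per copy, handle any interleaving of queries to several copies.

*Property 1, for the other splits.* One group now contains a box from each laboratory. By (★) and no-signaling, $P$ does not depend on which box of a laboratory holds the half of $Q$. Place both halves in that group. Conditioned on the shared strings and pads, $P$ is then a product of no-signaling models of the two groups. It is therefore local across this split, for any number of copies. ∎

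*Proof of Theorem 3.* We use the local models for lossy detectors of Massar and Pironio [20], which we recall.

If Bob has $m$ settings, then $Q^{1,1/m}$ is local. The parties share a uniform setting $y^*$ and an outcome $b\sim Q(b|y^*)$. Alice outputs $a\sim Q(a|x,b,y^*)$. Bob outputs $b$ if $y=y^*$, and $\varnothing$ otherwise.

For (a) and (b), the key is the Lugano process, with $\mu$ uniform on $001,100,010$. Eq. (2) maps these strings to $100,010,001$, so $\eta=2/3$.

(a) We have $Q_\beta=\frac12Q_4+\frac12Q_{2\beta-4}$, where the last box is local. All these boxes have uniform marginals, so

$$
Q_\beta^{1,\,2/3}=\tfrac23\,Q_4^{1,\,1/2}+\tfrac13\,Q_{2\beta-4}.
$$

This is a mixture of local boxes.

(b) Comparing the four detection patterns gives

$$
Q^{2/3,\,2/3}=\tfrac49\,Q^{1,\,1/2}+\tfrac49\,Q^{1/2,\,1}+\tfrac19\,Q^{0,0},
$$

which is again a mixture of local boxes.

(c) We need a key with $\eta=1/m$. Take one agent for each of the $m(2m-1)$ matches in a round-robin tournament among players $1,\dots,2m$. Agent $\{i,j\}$ outputs the winner of its match. A player who wins all their matches is the *champion*. Agent $\{i,j\}$ receives input $l$ if there is a champion $l\notin\{i,j\}$, and input $0$ otherwise.

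We check Eq. (1) for two distinct output strings.

- If they have the same champion, or both have none, all inputs agree.
- If they have champions $l\ne l'$, agent $\{l,l'\}$ has input $0$ in both and different outputs.
- If the first has champion $l$ and the second has none, then $l$ loses some match in the second. Its agent has input $0$ in both and different outputs.

Let $\mu$ be any distribution with a uniformly random champion. Each agent then receives $0$ with probability $1/m$, and any other input with probability at most $1/(2m)$. Thus $\eta=1/m$.

In all three cases, Lemma 2 applies. ∎

**Corollary 3.** For Bell scenarios with at most three parties, $\mathcal L^{\mathrm{disj}}=\mathcal L^{\max}$. There is a four-party Bell scenario in which $\mathcal L^{\max}\setminus\mathcal L^{\mathrm{disj}}$ contains a quantum model.

*Proof.* With at most three parties, each group has at most two members, so its two products coincide by Corollary 2. For four parties, apply Theorem 3(a) with $\beta=2\sqrt2$. ∎

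## VI. Discussion

The correspondence between hyperedges and process functions holds for arbitrary compatibility structures and any number of rounds, provided that each observable is its own agent. For marginal scenarios, a single forbidden configuration decides whether non-causal measurements exist.

These measurements also have a signature of the kind sought in Ref. [4]. In Theorem 3(a), the Lugano process attains Tsirelson's bound on a quantum model that causal wirings always find local.

Theorem 3(b) gives an information-theoretic tension as well. The simulators of Lemma 2 reproduce the probability of every pair of transcripts, so they remain exact when the laboratories exchange messages between queries. To two causal laboratories, locked PR boxes are therefore no more useful than shared randomness. With the Lugano process they become PR boxes, which make communication complexity trivial [21]. Non-trivial communication complexity between the laboratories thus allows these boxes under causal wirings, but excludes their combination with the Lugano process.

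Theorem 1 does not cover every hypergraph, and some restriction is necessary. Conditions (i) and (ii) differ in general [7]. Moreover, condition (iii) provides deterministic models, which Kochen–Specker hypergraphs lack. Kochen–Specker experiments enter here through their marginal scenarios, where forbidden outcomes are events of probability zero.

We leave open whether adjoining such null events, as we did for the domino basis, accounts for every disjunctive hyperedge. We also do not know the analogue of Theorem 2 with prerequisites, or whether four parties allow a CHSH value above $3$ in Theorem 3.
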